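\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sD}{\mathsf D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\negl}{O(B^{-\infty})}
\newcommand{\poly}{B^{O(1)}}

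\begin{document}
\title[Arbitrary dynamics in active rotator systems]{Arbitrary collective dynamics in active rotator systems:\\ a metastability approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider identical active rotators driven by independent noises and coupled through the attractive sine interaction of the Kuramoto model. The infinite population obeys a nonlinear Fokker--Planck equation on the circle. Giacomin, Pakdaman, Pellegrin and Poquet asked which collective dynamics this equation can have, and showed that every generic flow on a circle occurs. We prove that, up to an arbitrarily small error and a change of time unit, every flow on every closed manifold occurs, on a stable normally hyperbolic manifold. In particular the population can have Lorenz attractors, hyperbolic attractors of arbitrarily large dimension, or any finite number of stable rhythms. The result holds whenever the noise is small enough compared with the coupling. Only the force acting on an isolated unit is chosen. It is uniformly close to the pendulum force, and the unit remains excitable, with one rest state and one threshold. The proof places a nonlinear Markov chain near the threshold and uses it to prescribe jets on an attracting center manifold.

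\medskip
\noindent 2020 \textit{Mathematics Subject Classification: 35Q84, 37L10, 37D45, 82C31, 92B25}

\medskip
\noindent\textit{Keywords: Active rotators, Excitable systems, McKean--Vlasov equation, Collective chaos, Normally hyperbolic manifolds, Metastability}
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Populations of excitable units}
An excitable unit stays at rest until a perturbation pushes it across a threshold. It then makes an excursion and comes back to rest. Neurons are the standard example. When many such units are coupled and each receives its own noise, the population can do things that no unit does alone. The best known instance is a regular collective rhythm, see the review \cite{LGNS}.

Noise induced rhythms are now established in several mean field models. Scheutzow \cite{Sch} gave an early example. Giacomin, Pakdaman, Pellegrin and Poquet \cite{GPPP} treated active rotators, and Lu\c con and Poquet \cite{LP1,LP2} developed their invariant manifold method to cover FitzHugh--Nagumo and other units. Local bifurcations in neuronal mean field equations are analyzed in \cite{CTV,FV}. Our purpose is to find out how much more than a rhythm the simplest excitable population can produce.

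\subsection{Active rotator models and the inverse problem}
The model of Shinomoto and Kuramoto \cite{SK}, with a general force, is the system
\begin{equation}\label{eq:N}
\dd\psi_j=-V'(\psi_j)\dd t-\frac KN\sum_{i=1}^N\sin(\psi_j-\psi_i)\dd t+\sigma\dd w_j,\qquad j=1,\dots,N,
\end{equation}
for phases in $\bS=\R/2\pi\Z$. Here $K,\sigma>0$, the $w_j$ are independent Brownian motions, and $V'$ is periodic, although $V$ need not be. We call the isolated unit $\dot\psi=-V'(\psi)$ \emph{excitable} if $V'$ has exactly two zeros, both simple. As $N\to\infty$ the empirical measure follows, on bounded time intervals, the equation
\begin{equation}\label{eq:FP}
\partial_tp_t=\frac{\sigma^2}2\partial_\theta^2p_t-\partial_\theta\big[p_t\,(J*p_t)\big]+\partial_\theta\big[p_tV'\big],\qquad J=-K\sin .
\end{equation}

Two questions are raised in \cite[\S1.2]{GPPP}. One is how the dynamics of \eqref{eq:FP} is related to that of the isolated unit. The other, the inverse problem, is to determine which dynamics \eqref{eq:FP} can have as $V$ varies. That paper answers both for $K>\sigma^2$ and small $V'$. In this regime the circle of synchronized states of the Kuramoto model \cite{BGP} persists, and any generic flow on a circle can be produced on it.

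Outside this regime, the studies \cite{SK,SSK} of the case $V'=1-a\sin$ found stationary and periodic states. Macroscopic chaos has been observed for phase oscillators with extra ingredients, such as distributed frequencies and a time dependent coupling \cite{SB}. For identical phase oscillators with pair interactions it has been hard to find even numerically: see the discussion in \cite{LeP}, and \cite{CP} for long chaotic transients when the coupling has three harmonics. We know of no earlier proof that \eqref{eq:FP} can be chaotic, for any $V$.

Prescribing the dynamics of a parabolic equation is a classical subject. The closest work is that of Fiedler and Pol\'a\v cik \cite{FP}, who prescribe jets on center manifolds for scalar reaction--diffusion equations with a nonlocal term; see also \cite{Pol}. We take from them the strategy of going through jets. For discrete time evolutions of densities, a realization theorem with a specially designed interaction is given in \cite{SDJ}. In these works the nonlinearity is chosen to fit the target. In \eqref{eq:FP} it is a fixed quadratic term, in which the mean field has only two components, and $V$ enters only the linear part.

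\subsection{Informal account of the results and of the method}
We solve the inverse problem at the level of robust finite dimensional dynamics. Given a flow on a closed manifold, and any sufficiently small $\sigma^2/K$, there is a trigonometric polynomial $V'$ for which \eqref{eq:FP} reproduces this flow, with any prescribed accuracy, on an attracting invariant manifold. This also bears on the first question, because $V'$ can be taken excitable and uniformly close to $K\sin$. Thus the phase portrait of the unit, even together with an accurate knowledge of its force, does not limit the complexity of the population. For $V'=K\sin$ itself, \eqref{eq:FP} is a gradient flow.

The mechanism is the following. Suppose that the population is concentrated near the threshold $\theta=\pi$ of the force $-K\sin\theta$. The attraction of the mean field then nearly cancels this force, and a small correction of $V'$ determines the landscape that the units see. We make this landscape a descending staircase of wells. The noise moves each unit from one well to the next, at rates that depend on the mean field.

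In a well chosen ring of wells the occupation numbers record the past of the mean field, and suitable linear combinations of them reproduce any polynomial in its time derivatives. (This use of a driven system with a linear readout is in the spirit of \cite{BC}.) The sine coupling does not offer arbitrary linear combinations: the weight of a well is given by its position, and the positions are ordered. We therefore use two copies of the ring, one on each side of the threshold. The first drives the second into synchrony, as in \cite{PC}, and the second moment of the population measures the \emph{difference} of their weights, which is arbitrary.

Section~\ref{sec:main} contains the statements. Section~\ref{sec:ring} deals with the Markov chain, Section~\ref{sec:pert} transfers its properties to \eqref{eq:FP}, and Section~\ref{sec:NHM} constructs the invariant manifolds.

\section{Mathematical set-up and main results}\label{sec:main}

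\subsection{Stable normally hyperbolic manifolds}
Let $L^2_1$ and $L^2_0$ be the sets of square integrable functions on the circle with integral $1$ and $0$. Let $H_1$ and $H_{-1}$ be the Sobolev spaces of order $\pm1$ with zero mean. Equation \eqref{eq:FP} defines a smooth local semiflow on $L^2_1$, which is global on probability densities.

Let $\Phi_t$ be this semiflow, or a flow on $\R^n$, and let $s\ge1$. Let $\cM$ be a closed (compact, without boundary) invariant $C^s$ submanifold on which $\Phi_t$ is a flow. We call $\cM$ \emph{stable normally hyperbolic of order $s$} if there are $C$, $\lambda_1\ge0$ and $\lambda_2>s\lambda_1$ such that, for $p\in\cM$:
\begin{itemize}
\item the restriction of $D\Phi_t(p)$ to $T_p\cM$ has norm at most $Ce^{\lambda_1|t|}$, for $t\in\R$;
\item the map induced by $D\Phi_t(p)$ on the quotient of the ambient space by $T_p\cM$ has norm at most $Ce^{-\lambda_2t}$, for $t\ge0$.
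\end{itemize}
Since $\lambda_2>\lambda_1$, the quotient lifts to an invariant complement of $T\cM$, so for $s=1$ this is the notion used in \cite{GPPP}. Such a manifold attracts a neighborhood exponentially fast \cite{HPS,BLZ}. We use two standard facts.
\begin{itemize}
\item[(P)] If a $C^s$ vector field on $\R^n$ has such a manifold, so does every $C^s$-close vector field, and the two manifolds have $C^s$-close parametrizations \cite{Fen1,HPS}.
\item[(N)] Let $\cM$ be stable normally hyperbolic of order $s$ inside a locally invariant manifold $\mathcal S$. If along $\cM$ the linearized evolution contracts modulo $T\mathcal S$ at a rate larger than $\lambda_2$, then $\cM$ has the same property in the whole space. Indeed, the evolution modulo $T\cM$ is block triangular.
\end{itemize}

\subsection{Noise and interaction produce every flow}

\begin{theorem}\label{th:main}
Let $X$ be a smooth vector field on a closed manifold $M$, let $r\ge1$ be an integer and let $\varepsilon>0$. There is $\beta_0$ with the following property. Whenever $2K/\sigma^2\ge\beta_0$, there exist a trigonometric polynomial $V'$, a constant $\kappa>0$, a vector field $\widetilde X$ with $\|\widetilde X-X\|_{C^r}<\varepsilon$, and a $C^{r+1}$ embedding $\iota:M\to L^2_1$ with values in the positive densities, such that:
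\begin{enumerate}
\item the isolated unit is excitable and $\|V'-K\sin\|_\infty\le\varepsilon K$;
\item $\iota(M)$ is a stable normally hyperbolic manifold of order $r+1$ for \eqref{eq:FP}, and $p_t=\iota(x_{\kappa t})$ solves \eqref{eq:FP} for every trajectory $x_t$ of $\widetilde X$;
\item distinct solutions on $\iota(M)$ give distinct functions $t\mapsto\int_\bS\sin\theta\,p_t(\theta)\dd\theta$.
\end{enumerate}
\end{theorem}

By (3), the whole dynamics on $\iota(M)$ is visible in the order parameter.

\begin{corollary}\label{cor}
Fix $K>0$ and one of the following objects. For all sufficiently small $\sigma>0$, it occurs on a stable normally hyperbolic manifold of \eqref{eq:FP}, for a suitable excitable unit:
\begin{enumerate}
\item a given structurally stable flow, up to topological equivalence;
\item a transitive Anosov flow with a given number $l\ge1$ of unstable directions, and hence an attractor with positive topological entropy;
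\item a geometric Lorenz attractor;
\item at least $l$ asymptotically stable periodic orbits, for a given $l$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each property holds on a nonempty $C^2$-open set of vector fields on some closed manifold. For (2), suspend a hyperbolic automorphism of the $2l$-dimensional torus with $l$ unstable directions. For (3), see \cite{GW}.
\end{proof}

Some lower bound on $K/\sigma^2$ is needed in Theorem~\ref{th:main} as soon as $X$ has two nondegenerate zeros. This follows from the next result, proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:weak}
Equation \eqref{eq:FP} has a unique stationary probability density for every smooth $V'$ if and only if $K\le\sigma^2/4$.
\end{proposition}

\begin{rem}
The attraction in Theorem~\ref{th:main} is local. The manifold that we construct is small, the motion on it is very slow, and we do not estimate $\beta_0$. The force is close to $K\sin$ in the uniform norm but not in $C^1$. Nothing is claimed about forces that have only a first harmonic.
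\end{rem}

\subsection{The equation near a stationary solution}
Theorem~\ref{th:main} will follow from a local statement, for which we change variables. Define $B,\ell,L,T$ by
\[
B^8=\frac{2K}{\sigma^2},\qquad \ell=B^{-4},\qquad L=B^2,\qquad T=e^{3B}\Big(\int_{-1}^1e^{-B|x|}\dd x\Big)^2 .
\]
We write $\theta=\pi+\ell x$, with $x\in\R/(2\pi/\ell)\Z$, and measure time in units of $T/K$. Densities are taken with respect to $\dd x$. Primes denote $x$-derivatives, except in $V'$.

Let $W$ be a function with bounded periodic derivative. Put $\cL p=T(p'+W'p)'$, and let $q=q_W>0$ be the probability density with $\cL q=0$. We associate with $W$ the force
\begin{equation}\label{eq:V}
V'(\pi+\ell x)=K\ell\,W'(x)-K\int\sin(\ell(x-y))\,q(y)\dd y .
\end{equation}
Then \eqref{eq:FP} becomes
\begin{equation}\label{eq:W}
\partial_tp=\cF_W(p):=T\big(p'+(W-\varphi)'p\big)',
\end{equation}
where $\varphi(x)=\ell^{-2}\int\cos(\ell(x-y))(p-q)(y)\dd y$. In particular $q$ is stationary. We write $\cA_W=D\cF_W(q)$, an operator on $H_{-1}$ with domain $H_1$. Expanding the cosine shows that, up to an additive constant,
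\begin{equation}\label{eq:h}
\varphi=h_1f_1+h_2f_2,\qquad
\Lambda\binom{h_1}{h_2}=\int\binom{g_1}{g_2}(p-q),\qquad
\Lambda=\begin{pmatrix}1/L&0\\-1&1/(2L)\end{pmatrix},
\end{equation}
with
\begin{equation}\label{eq:fg}
\begin{aligned}
f_1&=\frac{\sin\ell x}{\ell}-L(1-\cos\ell x),&\qquad f_2&=\frac{1-\cos\ell x}2,\\
g_1&=\frac{\sin\ell x}{\ell L},& g_2&=\frac{1-\cos\ell x}{\ell^2L}-\frac L2 .
\end{aligned}
\end{equation}

Fix integers $n,k\ge2$. Let $\cR$ be the algebra of real polynomials in $u=(u_0,\dots,u_{n-1})$ modulo terms of degree larger than $k$. Let $\fm\subset\cR$ be the ideal of polynomials without constant term. For a function $F$ on $\R^n$ we set
\[
X_F(u)=(u_1,\dots,u_{n-1},F(u)).
\]
This is the vector field of the scalar equation $y^{(n)}=F(y,\dots,y^{(n-1)})$. If $F\in\fm$, differentiation along $X_F$ is a derivation $\sD_F$ of $\cR$. The derivation $\sD:=\sD_0$ is nilpotent and preserves degrees.

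\begin{theorem}\label{th:jets}
Given $n$ and $k$, for every sufficiently large $B$ there is a compact set $\cW$ of trigonometric polynomials in $\ell x$, of bounded degree, such that:
\begin{enumerate}
\item for $W'\in\cW$, the force \eqref{eq:V} is excitable and $\|V'-K\sin\|_\infty\le C_{n,k}KB^{-3}$;
\item for $W'\in\cW$, the operator $\cA_W$ has at most $n$ eigenvalues in $\{\operatorname{Re}\lambda\ge0\}$, counted with algebraic multiplicity;
\item for every sufficiently small $F\in\fm$ there are $W'\in\cW$ and a polynomial map $P:\R^n\to q_W+H_1$, of degree at most $k$, with $P(0)=q_W$ and
\begin{equation}\label{eq:inv}
h_1(P(u))=u_0,\qquad DP(u)X_F(u)=\cF_W(P(u))+O(|u|^{k+1}).
\end{equation}
The maps $P$ belong to a compact set that does not depend on $F$.
\end{enumerate}
\end{theorem}

\section{Dynamics on a ring of wells: analysis of a Markov chain}\label{sec:ring}

For vectors indexed by a cyclic group we put $(\nabla a)_i=a_i-a_{i-1}$. Products and exponentials of vectors are taken componentwise. On the character $(w^i)_i$, where $w$ is a root of unity, $\nabla$ acts as multiplication by $1-w^{-1}$. So on vectors with zero sum its eigenvalues have positive real part. The inverses $(\lambda+\nabla)^{-1}$ and $(\sD+\nabla)^{-1}$ are always taken on such vectors.

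\subsection{One ring with a free readout}
Consider $m$ sites on a ring, with jumps from $i$ to $i+1$ at rate $e^{c_ih(t)}$. We think of $u_j$ as the $j$-th derivative of the input $h$. The formal response of the ring is the unique $\Theta\in\cR^m$ with
\begin{equation}\label{eq:ring}
\sD\Theta+\nabla(e^{cu_0}\Theta)=0,\qquad\sum_i\Theta_i=m .
\end{equation}
It is found degree by degree, and its constant term is $1$. For $\xi\in\R^m$ let
\[
\chi_\xi(\lambda)=1+\xi\cdot(\lambda+\nabla)^{-1}\nabla c .
\]
This is the characteristic function of the ring under the feedback $h=\xi\cdot(\Theta-1)$.

\begin{proposition}\label{prop:ring}
There are $m$, $c\in[3,\infty)^m$ and $\xi^0\in\R^m$ such that:
\begin{enumerate}
\item the map $\xi\mapsto\xi\cdot(\Theta-1)$ is onto $\fm$ and sends $\xi^0$ to $u_0$;
\item $\chi_\xi$ is a quotient of two monic polynomials of the same degree $2m_0\ge n$. The denominator does not depend on $\xi$, and its roots are nonzero eigenvalues of $-\nabla$. The numerator is continuous in $\xi$ and equals $\lambda^n(\lambda+1)^{2m_0-n}$ at $\xi^0$.
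\end{enumerate}
\end{proposition}

We need an algebraic lemma. Put $\zeta(w)=(1-w^{-1})^{-1}$. For a finite set $E$ of indices write $w_E=\prod_{j\in E}w_j$ and $s_E=\sum_{j\in E}s_j$. In the algebra $\mathcal S_E=\C[s_j:j\in E]/(s_j^n:j\in E)$ define
\begin{equation}\label{eq:Q}
Q_\emptyset=1,\qquad Q_E=-\big(1+\zeta(w_E)s_E\big)^{-1}\sum_{E'\subsetneq E}Q_{E'} .
\end{equation}
The coefficients of $Q_E$ are rational functions of the complex variables $w_j$. Let $\Sym_E$ be the linear map that sends $\prod_{j\in E}s_j^{i_j}$ to $\prod_{j\in E}u_{i_j}$. It maps $\mathcal S_E$ onto the complex homogeneous polynomials of degree $|E|$, and it turns multiplication by $s_E$ into $\sD$.

\begin{lemma}\label{lem:span}
As $w$ varies, the values $\Sym_EQ_E(w)$ span the complex homogeneous polynomials of degree $|E|$.
\end{lemma}

\begin{proof}
It suffices to show that a permutation invariant linear form $\Upsilon$ on $\mathcal S_E$ that vanishes on all $Q_E(w)$ is zero. We use induction on $|E|$, the empty set being trivial. Suppose that $\Upsilon\neq0$ and, say, $1\in E$. Let $i$ be the largest exponent for which the form $\Upsilon(s_1^i\,\cdot)$ is not zero.

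If $i=0$, then by symmetry $\Upsilon$ is a multiple of evaluation at $s=0$. This is impossible, because $Q_E=(-1)^{|E|}$ at $s=0$.

Let $i\ge1$. Iterating \eqref{eq:Q} gives
\[
Q_E=\sum_{\emptyset\subsetneq E_1\subsetneq\dots\subsetneq E_l=E}(-1)^l\prod_{j=1}^l\big(1+\zeta(w_{E_j})s_{E_j}\big)^{-1}.
\]
Let $w_1\to1$, the other $w_j$ being fixed and generic. The only unbounded terms are those with $E_1=\{1\}$. Their sum is $-\sum_{j\ge0}(-\zeta(w_1)s_1)^j\,\widetilde Q$, where $\widetilde Q$ is regular at $w_1=1$ and equals $Q_{E\setminus\{1\}}$ when $w_1=1$ and $s_1=0$. Since $\Upsilon$ vanishes on multiples of $s_1^{i+1}$,
\[
0=\lim_{w_1\to1}\zeta(w_1)^{-i}\,\Upsilon(Q_E)=(-1)^{i+1}\,\Upsilon\big(s_1^iQ_{E\setminus\{1\}}\big).
\]
But $\Upsilon(s_1^i\,\cdot)$ is a nonzero invariant form on $\mathcal S_{E\setminus\{1\}}$. This contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ring}]
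By Lemma~\ref{lem:span} we can choose $m_0\ge n$, a family $\mathfrak E$ of disjoint subsets of $\{1,\dots,m_0\}$ of sizes between $2$ and $k$, and nonzero numbers $w_1,\dots,w_{m_0}$, such that:
\begin{itemize}
\item[(a)] for $2\le d\le k$, the polynomials $\Sym_EQ_E$ with $E\in\mathfrak E$ and $|E|=d$ span the homogeneous polynomials of degree $d$;
\item[(b)] the monomials $w^{\mathbf j}$, with $\mathbf j\in\Z^{m_0}$ and $|\mathbf j|_1\le k$, take distinct values.
\end{itemize}
Both conditions define nonempty Zariski open sets. Tuples of roots of unity are Zariski dense, so we may assume that all the $w_j$ are $m$-th roots of unity for some $m$. Set
\[
c_i=2m_0+3+\sum_{j=1}^{m_0}(w_j^i+w_j^{-i}).
\]

Write $\Theta_i=\sum_{w^m=1}\widehat\Theta(w)w^i$. Then $\widehat\Theta(1)=1$, and for $w\ne1$ equation \eqref{eq:ring} reads
\begin{equation}\label{eq:Fourier}
(1+\zeta(w)\sD)\,\widehat\Theta(w)=-\big((e^{cu_0}-1)\Theta\big)^\wedge(w).
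\end{equation}
By induction, the part of $\Theta$ of degree $d$ contains only frequencies $w^{\mathbf j}$ with $|\mathbf j|_1\le d$. By (b), $\widehat\Theta(w_E)\in\fm^{|E|}\otimes\C$ for $1\le|E|\le k$. Let $\Theta_E$ be its part of degree $|E|$, and $\Theta_\emptyset=1$. If $|E''|=l\le k$, the coefficient of the frequency $w_{E''}$ in $c^l/l!$ is $1$. Using (b) again, \eqref{eq:Fourier} gives
\[
(1+\zeta(w_E)\sD)\,\Theta_E=-\sum_{E'\subsetneq E}u_0^{|E\setminus E'|}\,\Theta_{E'} .
\]
Hence $\Theta_E=\Sym_EQ_E$. By (a) and triangularity in the degree, the real and imaginary parts of the $\widehat\Theta(w_E)$, $E\in\mathfrak E$, span $\fm^2$.

The numbers $\xi_w=\sum_i\xi_iw^i$ can be chosen freely, subject to $\xi_{\bar w}=\overline{\xi_w}$. In terms of them,
\[
\xi\cdot(\Theta-1)=\sum_{w\neq1}\xi_w\widehat\Theta(w),\qquad
\chi_\xi(\lambda)=1+\sum_{w\in\{w_j^{\pm1}\}}\frac{\xi_w}{1+\zeta(w)\lambda}.
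\]
The $2m_0$ poles are distinct. So the coefficients $\xi_{w_j^{\pm1}}$ can be chosen to make the numerator of $\chi_\xi$ any real monic polynomial of degree $2m_0$. The linear part of $u_0-\xi\cdot(\Theta-1)$ is $\chi_\xi(\sD)u_0$. It can therefore be any linear form in $u$, and it vanishes for the numerator $\lambda^n(\lambda+1)^{2m_0-n}$. The coefficients $\xi_{w_E^{\pm1}}$, $E\in\mathfrak E$, do not enter $\chi_\xi$, and by varying them we can add to $\xi\cdot(\Theta-1)$ any element of $\fm^2$. Both assertions follow.
\end{proof}

\subsection{Two synchronized copies}
We now pass to a ring of $2m$ sites with two inputs. Fix $\alpha>3+\max_ic_i+4m(|\xi^0|+1)$. For $|\xi-\xi^0|\le1$ define vectors in $\R^{2m}$ by
\[
\gamma_2=(0,\dots,0,1),\qquad\gamma_1=(c,c)-c_m\gamma_2,
\]
and, for $1\le i\le m$,
\[
\hat g_{1,i}=-1,\qquad\hat g_{1,m+i}=1,\qquad\hat g_{2,i}=-(\alpha i+2m\xi_i),\qquad\hat g_{2,m+i}=\alpha i .
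\]
They will be the limits of the increments of $f_1,f_2$ across the barriers and of the values of $g_1,g_2$ in the wells.

For $h_2\in\fm$ let $a^0\in\cR^{2m}$ solve
\begin{equation}\label{eq:a0}
\sD a^0+\nabla\big(e^{\gamma_1u_0+\gamma_2h_2}a^0\big)=0,\qquad\sum_ia_i^0=1 .
\end{equation}
The limit form of the constraint in \eqref{eq:h}, with $h_1=u_0$, is the vanishing of
\[
\cE^0(h_2,\xi)=\Big(\hat g_1\cdot\big(a^0-\tfrac1{2m}\big),\ \hat g_2\cdot\big(a^0-\tfrac1{2m}\big)+u_0\Big)\in\fm\times\fm .
\]
The linear response of the chain, and the associated determinant, are
\[
G^0_{\mu\nu}(\lambda)=-\frac1{2m}\,\hat g_\mu\cdot(\lambda+\nabla)^{-1}\nabla\gamma_\nu,\qquad
\Delta_\xi=G^0_{11}G^0_{22}-G^0_{12}(G^0_{21}+1).
\]
We restrict $\xi$ to an affine subspace $\Xi\ni\xi^0$ that is mapped bijectively onto $\fm$ by $\xi\mapsto\xi\cdot(\Theta-1)$.

\begin{lemma}\label{lem:twin}
The point $(c_mu_0,\xi^0)$ is a nondegenerate zero of $\cE^0:\fm\times\Xi\to\fm\times\fm$. Moreover
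\begin{equation}\label{eq:Delta}
\Delta_\xi(\lambda)=\frac{(1+\lambda)^{m-1}}{m\,((1+\lambda)^m+1)}\,\chi_\xi(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Let $b=-(\lambda+\nabla)^{-1}\nabla\gamma_2$, $I=b+\gamma_2$ and $t=(1+\lambda)^{-1}$. Then $\lambda b=-\nabla I$, so $b_i=I_i=t^iI_{2m}$ for $1\le i<2m$. Also $\sum_iI_i=1$. Therefore
\begin{equation}\label{eq:G12}
G^0_{12}=-\frac1m\sum_{i=1}^mb_i=-\frac1m\,\frac{t+\dots+t^m}{1+\dots+t^{2m-1}}=-\frac1m\,\frac t{1+t^m}.
\end{equation}
The vector $\gamma_1+c_m\gamma_2=(c,c)$ is $m$-periodic. Hence $G^0_{11}+c_mG^0_{12}=0$ and $G^0_{21}+c_mG^0_{22}=\chi_\xi-1$. This gives $\Delta_\xi=-G^0_{12}\chi_\xi$, which is \eqref{eq:Delta}.

For $h_2=c_mu_0$ the solution of \eqref{eq:a0} is $(\Theta,\Theta)/2m$, so
\[
\cE^0(c_mu_0,\xi)=\big(0,\ u_0-\xi\cdot(\Theta-1)\big).
\]
It remains to see that the $h_2$-derivative of the first component is invertible. This derivative preserves each $\fm^d$ and acts on $\fm^d/\fm^{d+1}$ as $G^0_{12}(\sD)$. The latter is invertible because $\sD$ is nilpotent and $G^0_{12}(0)\ne0$.
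\end{proof}

Choose $\varrho\in(0,1/2)$ so that the set
\[
\Omega=\{\operatorname{Re}\lambda\ge0\}\cup\{|\lambda|\le\varrho\}
\]
contains no nonzero eigenvalue of $-\nabla$ on $\C^{2m}$. On $\Omega$ we have $\|(\lambda+\nabla)^{-1}\|\le C/(1+|\lambda|)$. By Lemma~\ref{lem:twin}, Proposition~\ref{prop:ring} and the Brouwer degree, there are a closed ball $\cU\subset\fm\times\Xi$ around $(c_mu_0,\xi^0)$ and $\delta>0$ such that:
\begin{itemize}
\item[(U1)] every continuous map on $\cU$ within uniform distance $\delta$ of $\cE^0$ has a zero;
\item[(U2)] on $\cU$, the function $\Delta_\xi$ has exactly $n$ zeros in $\Omega$, all in $\{|\lambda|<\varrho/2\}$, and $m\lambda\Delta_\xi(\lambda)\to1$ uniformly as $|\lambda|\to\infty$.
\end{itemize}

\section{Perturbation arguments}\label{sec:pert}

In this section $B\to\infty$ while the objects of Section~\ref{sec:ring} stay fixed. All estimates are uniform on $\cU$. We write $\poly$ for a quantity bounded by a fixed power of $B$, and $\negl$ for one that decays faster than every power.

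\subsection{The landscape}
For $1\le i\le m$ we place wells at
\[
x_i=-L+\alpha i+2m\xi_i,\qquad x_{m+i}=L+\alpha i .
\]
We place barriers at $y_i=x_i+\gamma_{1,i}$ for $i<2m$, and at
\[
y_{2m}=\pi/\ell-2L-x_{2m}.
\]
Both sequences are extended to $i\in\Z$ by adding $2\pi/\ell$ every $2m$ steps. For large $B$ we have $x_i<y_i<x_{i+1}$, with all gaps at least $3$. The last barrier is nearly antipodal to the wells, and for this reason it is the only one that feels $h_2$.

Let $W=W_\xi$ be the continuous function with
\[
W(x_i+s)=-iB+B|s|,\qquad W(y_i+s)=(3-i)B-B|s|\qquad(|s|\le1),
\]
which is affine on the remaining intervals. Then $|W'|\le2B$ and $W(x+2\pi/\ell)=W(x)-2mB$. By the $i$-th well and the $i$-th barrier we mean the intervals $[x_i-1,x_i+1]$ and $[y_i-1,y_i+1]$.

Since $\ell^2L^3\to0$, Taylor expansion of \eqref{eq:fg} at $0$ and at $\pi/\ell$ gives, for $|x|\le4L$,
\[
f_1(x)=x+o(1),\quad f_1(\pi/\ell+x)=-x-2L+o(1),\quad f_2(x)=o(1),\quad f_2(\pi/\ell+x)=1+o(1),
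\]
as well as $g_1(x)=x/L+o(1)$ and $g_2(x)=(x^2-L^2)/(2L)+o(1)$. Thus, for $|s|,|t|\le1$,
\begin{equation}\label{eq:lim}
\begin{aligned}
f_\nu(y_i+t)-f_\nu(x_i+s)&=\gamma_{\nu,i}+O(|s|+|t|)+o(1),\\
g_\mu(x_i+s)&=\hat g_{\mu,i}+O(|s|)+o(1).
\end{aligned}
\end{equation}
In the wells we have $f_1',g_2'=O(1)$, $g_1'=O(L^{-1})$ and $f_2'=O(L^{-2})$. Hence
\begin{equation}\label{eq:omega}
\max_{\rm wells}|g_\mu'|\,\max_{\rm wells}|f_\nu'|\le C\omega_{\mu\nu},\qquad
\omega_{11}=L^{-1},\quad\omega_{21}=1,\quad\omega_{12}=\omega_{22}=L^{-2}.
\end{equation}
On the whole circle, $f_\nu$ and $g_\mu$ are $\poly$.

\subsection{Reduction to the chain}
Approximating a diffusion in deep wells by a Markov chain is classical \cite{BdH}. We need a version for Taylor coefficients and for resolvents, and we prove it directly.

For periodic $p$ and $\varphi$, let $I=-T(p'+(W-\varphi)'p)$ be the flux. Integrating $(pe^{W-\varphi})'$ from $x$ to $+\infty$ gives
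\begin{equation}\label{eq:rep}
p(x)=\int\Gamma(x,y)\,e^{\varphi(x)-\varphi(y)}I(y)\dd y,\qquad
\Gamma(x,y)=\frac1T\sum_{\tilde y\equiv y,\ \tilde y>x}e^{W(\tilde y)-W(x)},
\end{equation}
where the integral is over the circle. For $\tilde y>x$ we have $W(\tilde y)-W(x)\le2B$, unless $x$ is in the $i$-th well and $\tilde y$ is in the $i$-th barrier for some $i$. Let $\rho$ be the probability density on $[-1,1]$ proportional to $e^{-B|x|}$. By the choice of $T$,
\begin{equation}\label{eq:Gamma}
\Gamma(x,y)=\sum_{i=1}^{2m}\rho(x-x_i)\,\rho(y-y_i)+\negl\quad\text{uniformly.}
\end{equation}

We treat two cases together. In each, $\bA$ is a finite dimensional algebra with a derivation $\sD$, and $\varphi$ is an $\bA$-valued function with nilpotent values.
\begin{itemize}
\item \emph{Jets:} $\bA=\cR$, with $\varphi=u_0f_1+h_2f_2$ or $\varphi=0$.
\item \emph{Linear response:} $\bA=\C[\epsilon]/(\epsilon^2)$ and $\sD\epsilon=\lambda\epsilon$, with $\varphi=\epsilon f_\nu$ or $\varphi=0$. Here $\lambda\in\Omega$ and $|\lambda|\le B^{\kappa_0}$, for an arbitrary fixed $\kappa_0$.
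\end{itemize}
Put
\[
\tau_i=\iint\rho(x-x_i)\rho(y-y_i)e^{\varphi(x)-\varphi(y)}\dd x\dd y,\qquad
\rho_i^\varphi=\frac{\rho(\cdot-x_i)e^\varphi}{\int\rho(\cdot-x_i)e^\varphi}.
\]
By nilpotency, $e^{\pm\varphi}$, $\tau_i^{\pm1}$ and $\rho^\varphi_i$ are $\poly$. Let $a\in\bA^{2m}$ be the solution of
\begin{equation}\label{eq:chain}
\sD a+\nabla(a/\tau)=0,\qquad\sum_ia_i=1 .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $B$ be large, and let $p$ be a periodic $\bA$-valued solution of $\sD p=T(p'+(W-\varphi)'p)'$. If $\int p=0$, then $p=0$. If $\int p=1$, then
\[
\Big\|p-\sum_ia_i\rho_i^\varphi\Big\|_{L^1}=\negl .
\]
\end{lemma}

\begin{proof}
We have $I'=-\sD p$. Put $I_i=I(y_i)$ and $b_i=\int_{y_{i-1}}^{y_i}p$, so that $\sD b_i=I_{i-1}-I_i$. By \eqref{eq:rep} and \eqref{eq:Gamma}, $p=\negl\|I\|_\infty$ outside the wells. Hence $I=I_i+\negl\|I\|_\infty$ on the $i$-th barrier. Inserting this in \eqref{eq:rep} gives
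\[
p=\sum_i\tau_iI_i\rho_i^\varphi+\negl\|I\|_\infty,\qquad b_i=\tau_iI_i+\negl\|I\|_\infty .
\]
It follows that
\[
\|I\|_\infty\le|I_1|+\|\sD p\|_{L^1}\le\poly|b|+\negl\|I\|_\infty ,
\]
and the last term can be absorbed. We obtain
\begin{equation}\label{eq:b}
\Big\|p-\sum_ib_i\rho_i^\varphi\Big\|_{L^1}+\big|\sD b+\nabla(b/\tau)\big|=\negl|b| .
\end{equation}
On the other hand, every $z\in\bA^{2m}$ satisfies
\[
|z|\le\poly\Big(\Big|\sum_iz_i\Big|+\big|\sD z+\nabla(z/\tau)\big|\Big).
\]
Indeed, this system is triangular in the degree, and its diagonal blocks $\sD+\nabla$ have bounded inverses on vectors with zero sum. With $z=b$, \eqref{eq:b} gives $|b|\le\poly|\int p|$, and the first assertion follows. With $z=b-a$ we get the second.
\end{proof}

In particular
\begin{equation}\label{eq:q}
q=\frac1{2m}\sum_i\rho(\cdot-x_i)+\negl\quad\text{in }L^1 ,
\end{equation}
and by \eqref{eq:rep} the constant stationary flux $\bar I=-T(q'+W'q)$ tends to $1/2m$.

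\subsection{The spectrum}
The linear response of the diffusion is
\[
G_{\mu\nu}(\lambda)=\int g_\mu p_\nu,\qquad\text{where }p_\nu\in H_1\text{ solves }(\lambda-\cL)p_\nu=-T(qf_\nu')' .
\]
The feedback matrix $\Lambda^{-1}$ is large. To exclude instabilities we must therefore control $G$ at all frequencies.

\begin{lemma}\label{lem:G}
For large $B$, the operator $\lambda-\cL:H_1\to H_{-1}$ is invertible for all $\lambda\in\Omega$. Uniformly on $\Omega$,
\[
G_{\mu\nu}(\lambda)=G^0_{\mu\nu}(\lambda)+o\Big(\frac1{1+|\lambda|}+\omega_{\mu\nu}\Big).
\]
\end{lemma}

\begin{proof}
The operator is Fredholm of index zero, so it is invertible if it is injective. We write $f=f_\nu$ and $g=g_\mu$.

\emph{High frequencies.} Let $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge1$, and let $\|\cdot\|$ be the norm of $L^2(q\dd x)$. Split $f=f^{\rm s}+f^{\rm w}$, where $f^{\rm s}$ is continuous, equals $f(x_i)$ on $[y_{i-1}+1/B,\,y_i-1/B]$, and is affine in between. Split $g$ in the same way. By \eqref{eq:omega} and \eqref{eq:q},
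\begin{equation}\label{eq:w}
\|f^{\rm w}\|\,\|g^{\rm w}\|\le CB^{-2}\omega_{\mu\nu}.
\end{equation}
We have $Tq(x)=\bar I\int_x^\infty e^{W(y)-W(x)}\dd y$, which is $\poly$ when $|x-y_i|\le1/B$. Thus $Tq(f^{\rm s})'$ and $Tq(g^{\rm s})'$ are $\poly$. Also
\[
\int\frac{\bar I}{Tq}=-\int\Big(\frac{q'}q+W'\Big)=2mB .
\]

Write $p_\nu=q(v+f^{\rm w})$. The equation for $p_\nu$ becomes $\lambda p_\nu+I_\nu'=0$, with
\[
I_\nu=\bar I\,(v+f^{\rm w})-Tq\,v'+Tq\,(f^{\rm s})' .
\]
Put $\cD^2=T\int q|v'|^2$. By the Cauchy--Schwarz inequality, $\bar I(\int|v'|)^2\le2mB\,\cD^2$. Testing the equation against $\bar v$ gives
\begin{equation}\label{eq:energy}
\lambda\|v\|^2+\cD^2-\bar I\int v\bar v'=-\lambda\int qf^{\rm w}\bar v+\int\big(\bar If^{\rm w}+Tq(f^{\rm s})'\big)\bar v' .
\end{equation}
The term $\bar I\int v\bar v'=\bar I\int(v-v(0))\bar v'$ is purely imaginary, and its modulus is at most $2mB\,\cD^2$. Let $Z$ be the left-hand side of \eqref{eq:energy}. Then $\cD^2\le\operatorname{Re}Z$, and consequently $|\lambda|\|v\|^2\le(2+2mB)|Z|$. Bounding $|Z|$ by the right-hand side, we find
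\[
|\lambda|\|v\|^2+\cD^2\le CB\big(|\lambda|\|f^{\rm w}\|\|v\|+\poly\cD\big).
\]
For $f=0$ the right-hand side of \eqref{eq:energy} vanishes, which proves injectivity. In general we get
\[
\|v\|\le CB\|f^{\rm w}\|+\poly|\lambda|^{-1/2},\qquad\cD\le\poly|\lambda|^{1/2}.
\]
Now
\[
G_{\mu\nu}=\int qg^{\rm w}(v+f^{\rm w})+\frac1\lambda\int(g^{\rm s})'I_\nu .
\]
Since $\int(g^{\rm s})'=0$, the last integral is at most $\poly(1+\int|v'|)\le\poly|\lambda|^{1/2}$ in modulus. With \eqref{eq:w},
\[
|G_{\mu\nu}(\lambda)|\le CB^{-1}\omega_{\mu\nu}+\poly|\lambda|^{-1/2}.
\]
As $G^0=O(1/|\lambda|)$, the lemma holds for $|\lambda|\ge B^{\kappa_0}$ if $\kappa_0$ is large enough. We fix such a $\kappa_0$.

\emph{Low frequencies.} Let $\lambda\in\Omega$ and $|\lambda|\le B^{\kappa_0}$. Lemma~\ref{lem:chain}, applied with $\varphi=0$ to $\epsilon$ times an element of the kernel, proves injectivity. Next we apply it to $p=q+\epsilon p_\nu$, with $\varphi=\epsilon f$. By \eqref{eq:lim}, $1/\tau=1+\epsilon\tilde\gamma$ with $\tilde\gamma=\gamma_\nu+o(1)$. So the solution of \eqref{eq:chain} is
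\[
a=\frac1{2m}\big(1-\epsilon(\lambda+\nabla)^{-1}\nabla\tilde\gamma\big).
\]
Moreover $\int g\rho_i^\varphi=\tilde g_i+\epsilon\,C_i$, where $\tilde g_i=\hat g_{\mu,i}+o(1)$ and $C_i$ is the covariance of $f$ and $g$ under $\rho(\cdot-x_i)$. By \eqref{eq:omega}, $C_i=O(B^{-2}\omega_{\mu\nu})$. The coefficient of $\epsilon$ in $\int gp$ is therefore
\[
G_{\mu\nu}=-\frac1{2m}\,\tilde g\cdot(\lambda+\nabla)^{-1}\nabla\tilde\gamma+O(B^{-2}\omega_{\mu\nu}),
\]
which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:spec}
For large $B$, the operator $\cA_W$ has exactly $n$ eigenvalues in $\Omega$, counted with algebraic multiplicity. They all lie in $\{|\lambda|<\varrho/2\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:W} and \eqref{eq:h}, $\cA_W$ is a rank two perturbation of $\cL$, with perturbation determinant $\det(1-\Lambda^{-1}G(\lambda))$. On the resolvent set of $\cL$, the multiplicity of an eigenvalue of $\cA_W$ equals the order of vanishing of this determinant. This is the Weinstein--Aronszajn formula \cite[\S IV.6]{Kato}. By Lemma~\ref{lem:G} and the bound $G^0=O(1/(1+|\lambda|))$,
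\begin{align*}
\det(G-\Lambda)&=\Big(G_{11}-\frac1L\Big)\Big(G_{22}-\frac1{2L}\Big)-G_{12}(G_{21}+1)\\
&=\Delta_\xi(\lambda)+\frac1{2L^2}+o\Big(\frac1{1+|\lambda|}+\frac1{L^2}\Big).
\end{align*}
For $\operatorname{Re}\lambda\ge0$ we have
\[
\Big|\frac1{m\lambda}+\frac1{2L^2}\Big|\ge\max\Big(\frac1{m|\lambda|},\frac1{2L^2}\Big).
\]
By (U2), the determinant thus has no zero in $\Omega$ outside a disc that does not depend on $B$. On bounded parts of $\Omega$ it converges uniformly to $\Delta_\xi$. We conclude by (U2) and Rouch\'e's theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{th:jets}}
Let $(h_2,\xi)\in\cU$, let $F\in\fm$ be small, and put $\varphi=u_0f_1+h_2f_2$. Consider the equation
\begin{equation}\label{eq:P}
\sD_FP=T\big(P'+(W-\varphi)'P\big)',\qquad\int P=1,
\end{equation}
for an $\cR$-valued function $P$. Its constant term is $q$. The higher terms are determined in $H_1$ degree by degree, because $\cL$ is invertible on functions of zero mean and the eigenvalues of $\sD_F$ tend to zero with $F$. Define
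\[
\cE(h_2,\xi)=\int\binom{g_1}{g_2}(P-q)-\Lambda\binom{u_0}{h_2}\in\fm\times\fm .
\]
By \eqref{eq:h}, at a zero of $\cE$ the map $P$ satisfies \eqref{eq:inv}.

Take first $F=0$. By \eqref{eq:lim}, $1/\tau\to e^{\gamma_1u_0+\gamma_2h_2}$ and $\int g_\mu\rho_i^\varphi\to\hat g_{\mu,i}$. Hence $a\to a^0$. Lemma~\ref{lem:chain} and \eqref{eq:q} now show that $\cE\to\cE^0$ uniformly on $\cU$. Fix $B$ so large that $|\cE-\cE^0|<\delta/2$ and that Lemma~\ref{lem:spec} holds.

Next we replace $W_\xi'$ by its convolution with the probability density proportional to $\cos^{2j}(\ell x/2)$. This is a trigonometric polynomial of degree at most $j$. It is bounded by $2B$, it depends continuously on $\xi$, and it converges to $W'_\xi$ in $L^2$ as $j\to\infty$, uniformly in $\xi$.

Since $H_1\subset L^\infty$, the operator $\cL:H_1\to H_{-1}$ depends continuously on $W'\in L^2$. The same is then true of $q$ and $\cA_W$, and the solution of \eqref{eq:P} is jointly continuous in $(W',h_2,F)$. In addition $\cA_W-T\partial_x^2$ is bounded from $L^2_0$ to $H_{-1}$, uniformly in $j$ and $\xi$. So the eigenvalues of $\cA_W$ in $\Omega$ stay in a fixed bounded set, and the conclusion of Lemma~\ref{lem:spec} persists for large $j$.

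Fix a large $j$ and let $\cW$ be the set of smoothed functions $W'_\xi$. Assertion (2) holds. For all small $F$ we still have $|\cE-\cE^0|<\delta$, so (U1) gives (3). The maps $P$ lie in a compact set by continuity.

It remains to prove (1). Write $\int e^{i\ell x}q=Re^{i\psi}$. By \eqref{eq:q}, and because $\sum_{i=1}^{2m}x_i=O(1)$, we have $R=1+O(\ell^2L^2)$ and $\psi=O(\ell)$. These bounds persist for large $j$. Formula \eqref{eq:V} reads
\[
V'(\pi+\ell x)/K=\ell W'(x)-R\sin(\ell x-\psi).
\]
Since $|\ell W'|\le2B^{-3}$, the bound on $V'-K\sin$ follows. For large $B$, every zero of $V'$ satisfies $|x|<3B$ or $|x-\pi/\ell|<3B$, and $V'$ changes sign across each of these two intervals. Before smoothing, $W'$ is constant on $\{|x|\le L/2\}$ and on $\{|x-\pi/\ell|\le L/2\}$. After smoothing, $W''$ therefore tends to zero uniformly on the two smaller intervals as $j\to\infty$. For large $j$ the derivative of $V'$ does not vanish there, so each interval contains exactly one zero, which is simple. \qed

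\section{On the construction of normally hyperbolic manifolds}\label{sec:NHM}

\subsection{Every flow occurs in a scalar equation}
Give the variable $u_i$ the weight $i+1$, and give a monomial the sum of the weights of its factors.

\begin{lemma}\label{lem:scalar}
Let $X$, $M$, $r$, $\varepsilon$ be as in Theorem~\ref{th:main}. There are $n\ge2$ and a polynomial $f$ on $\R^n$, whose monomials have weights between $1$ and $n$, with the following property. The field $X_f$ has a stable normally hyperbolic manifold of order $r+1$, parametrized by $M$, on which it is $\varepsilon$-close to $X$ in $C^r$.
\end{lemma}

\begin{proof}
\emph{Embedding.} This step is Takens' theorem \cite{Tak}, and we recall the argument. After a small perturbation, $X$ has finitely many zeros and $DX$ has simple spectrum at each of them. Let $n_0=2\dim M+1$. For a function $y$ on $M$ put $\iota_y=(y,Xy,\dots,X^{n_0-1}y)$. Embed $M$ in a Euclidean space, and let $y$ range over the polynomials of a fixed degree, so large that the $n_0$-jets at any two points can be prescribed.

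Suppose that $X(x)\neq0$. In a flow box one sees that the linear maps $y\mapsto D\iota_y(x)v$, for $|v|=1$, and $y\mapsto\iota_y(x)-\iota_y(x')$, for $x'\neq x$, are onto $\R^{n_0}$. The pairs $(x,v)$ and $(x,x')$ vary in manifolds of dimension less than $n_0$. By Sard's theorem, for almost every $y$ none of these vectors vanishes. Almost every $y$ also separates the zeros of $X$, and at each zero the covectors $Dy\,(DX)^i$, $i<n_0$, span the cotangent space. For such a $y$ the map $\iota_y$ is an embedding. Adding a constant to $y$, we may assume that $\cM=\iota_y(M)$ does not contain $0$.

\emph{Attraction.} Let $e=(0,\dots,0,1)$. Let $A$ be a companion matrix, $(Au)_i=u_{i+1}$ for $i<n_0-1$, with distinct real eigenvalues below $-\lambda_2$. We use an inner product for which its eigenvectors are orthonormal. The image of $X$ on $\cM$ has the form $Au+b(u)e$, with $b$ smooth on $\cM$. Let $\varpi$ be the nearest point projection onto $\cM$, and extend the field near $\cM$ by $Au+b(\varpi u)e$. The vector $z=u-\varpi u$ is normal to $\cM$ at $\varpi u$, while $A\varpi u+b(\varpi u)e$ is tangent there. Hence
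\[
\frac12\frac{\dd}{\dd t}|z|^2=\langle z,Au+b(\varpi u)e\rangle=\langle z,Az\rangle\le-\lambda_2|z|^2 .
\]
The tangential rate $\lambda_1$ depends only on $X$, so we can take $\lambda_2>(r+1)\lambda_1$. The extended field is of the form $X_{f_0}$. Cut $f_0$ off so that it vanishes near $0$, and approximate it in $C^{r+1}$, on a ball containing $0$ and $\cM$, by a polynomial $\tilde f$ with $\tilde f(0)=0$. By (P), $X_{\tilde f}$ has all the required properties, except possibly the bound on the weights.

\emph{Weights.} Choose $n>n_0$ at least as large as all the weights in $\tilde f$. For small $\epsilon>0$ consider
\begin{equation}\label{eq:sing}
(1+\epsilon\partial_t)^{n-n_0}\,y^{(n_0)}=\tilde f(y,\dots,y^{(n_0-1)}).
\end{equation}
Solving for $y^{(n)}$ gives an equation $y^{(n)}=f(y,\dots,y^{(n-1)})$ with the required weights. Put $v_i=(1+\epsilon\partial_t)^iy^{(n_0)}$ for $0\le i<n-n_0$. Then \eqref{eq:sing} is the slow--fast system
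\[
\dot u=(u_1,\dots,u_{n_0-1},v_0),\qquad\epsilon\dot v_i=v_{i+1}-v_i,\qquad v_{n-n_0}:=\tilde f(u).
\]
Its critical manifold is $\{v_i=\tilde f(u)\text{ for all }i\}$, and all the fast eigenvalues equal $-1$. By Fenichel's theorem \cite{Fen2}, over a given ball there is a locally invariant graph that converges to the critical manifold in $C^{r+1}$ as $\epsilon\to0$, and whose transversal contraction rate is of order $1/\epsilon$. The field on this graph converges to $X_{\tilde f}$ in $C^{r+1}$. We conclude by (P) and (N).
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Take $n$ and $f$ from Lemma~\ref{lem:scalar}, with $\varepsilon/2$ in place of $\varepsilon$, and let $k=n+1$. Choose $\beta_0$ so that, for $B^8\ge\beta_0$, Theorem~\ref{th:jets} applies and $C_{n,k}B^{-3}\le\varepsilon$. Fix such a $B$. Assertion (1) then holds for every $W'\in\cW$.

For $\eta>0$ put
\[
S_\eta=\operatorname{diag}(\eta,\eta^2,\dots,\eta^n),\qquad F_\eta=\eta^{n+1}f\circ S_\eta^{-1}.
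\]
Because of the bound on the weights, $F_\eta\in\fm$ and $F_\eta\to0$ as $\eta\to0$. Theorem~\ref{th:jets} provides $W_\eta$ and $P_\eta$. We let $\eta\to0$ along a sequence for which $W_\eta'\to W_*'\in\cW$ and $P_\eta\to P_*$. The limit satisfies \eqref{eq:inv} with $F=0$.

\emph{The center manifold.} Write $\cA_*=\cA_{W_*}$. The linear part of \eqref{eq:inv} says that $DP_*(0)$ intertwines the nilpotent linear field $X_0$ with $\cA_*$. It also gives $Dh_1\,\cA_*^iDP_*(0)u=u_i$ for $i<n$, so $DP_*(0)$ is injective. By Theorem~\ref{th:jets}(2), $0$ is an eigenvalue of $\cA_*$ of multiplicity exactly $n$, and the rest of the spectrum has negative real part. Let $\Pi$ be the spectral projection for the eigenvalue $0$.

The operator $\cA_*$ is sectorial on $H_{-1}$ and has compact resolvent. The map $(z,W')\mapsto\cF_W(q_W+z)-\cA_*z$ is smooth, with values in $L^2_0$, for $z\in H_1$ and $W'$ a trigonometric polynomial of the given degree. So the center manifold theorem with parameters applies \cite[Ch.~2]{HI}, \cite[Ch.~6]{Hen}. For any finite $s$ it gives a $C^s$ map $\Psi(v,W')\in(1-\Pi)H_1$, defined for $v$ near $0$ in the range of $\Pi$ and $W'$ near $W_*'$, such that the graphs
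\[
\mathcal S_W=\{q_W+v+\Psi(v,W')\}
\]
are locally invariant for \eqref{eq:W}. Moreover $\Psi(0,W')=0$ and $D_v\Psi(0,W_*')=0$. We take $s\ge r+n+k+2$.

These graphs are uniformly attracting. Indeed, if $z_t$ solves the linearized equation along a solution $p_t$ on $\mathcal S_W$, then $\tilde z_t=(1-\Pi)z_t-D_v\Psi\,\Pi z_t$ solves
\[
\partial_t\tilde z=\cA_*\tilde z+(1-\Pi-D_v\Psi\,\Pi)\big(D\cF_W(p_t)-\cA_*\big)\tilde z .
\]
The last operator is small from $L^2_0$ to $H_{-1}$ when $(v,W')$ is close to $(0,W_*')$. On the kernel of $\Pi$, the semigroup $e^{t\cA_*}$ decays exponentially in $L^2_0$, and has norm at most $Ct^{-1/2}e^{-t/C}$ from $H_{-1}$ to $L^2_0$. By the variation of constants formula, $\tilde z_t$ decays in $L^2$ at a positive rate that does not depend on $\eta$.

\emph{The reduced field.} For small $\eta$, the map $u\mapsto v=\Pi(P_\eta(u)-q_{W_\eta})$ is a diffeomorphism on a fixed neighborhood of $0$. We use $u$ as a coordinate on $\mathcal S_{W_\eta}$.

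We claim that this parametrization of $\mathcal S_{W_\eta}$ agrees with $P_\eta$ up to order $k$. The manifold $\mathcal S_{W_\eta}$ and the image of $P_\eta$ are both graphs over the range of $\Pi$, and both are invariant up to order $k$. Their tangent spaces at $q_{W_\eta}$ are $\cA_{W_\eta}$-invariant and close to the range of $\Pi$. Hence both equal the spectral subspace of the $n$ eigenvalues near $0$. If the graphs first differed in degree $d\in[2,k]$, the difference would solve the homogeneous homological equation. A sum of $d$ eigenvalues near $0$ would then belong to the rest of the spectrum, which is false for small $\eta$. This proves the claim.

Consequently the field on $\mathcal S_{W_\eta}$ is $X_{F_\eta}+R_\eta$, where $R_\eta$ is bounded in $C^s$ and its $k$-jet at $0$ vanishes. Likewise $h_1=u_0+O(|u|^{k+1})$ on $\mathcal S_{W_\eta}$.

\emph{Rescaling.} In the variable $y=S_\eta^{-1}u$ and the time $\eta t$, the field becomes
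\[
X_f(y)+\eta^{-1}S_\eta^{-1}R_\eta(S_\eta y).
\]
On any fixed ball, $R_\eta\circ S_\eta=O(\eta^{k+1})$ in $C^s$, while $\|\eta^{-1}S_\eta^{-1}\|=\eta^{-n-1}$. So the field is $X_f+O(\eta)$ in $C^s$. By (P), for small $\eta$ it has a stable normally hyperbolic manifold of order $r+1$, parametrized by $M$, on which it is a field $\widetilde X$ with $\|\widetilde X-X\|_{C^r}<\varepsilon$.

In the time of \eqref{eq:W} the rates of this manifold are of order $\eta$, whereas the contraction towards $\mathcal S_{W_\eta}$ has a rate independent of $\eta$. By (N) we obtain assertion (2), with $\kappa=\eta K/T$. The manifold lies within $O(\eta)$ of $q_{W_\eta}$ in the uniform norm, and $q_{W_\eta}\to q_{W_*}>0$. So it consists of positive densities.

Finally, $h_1/\eta=y_0+O(\eta)$ in $C^s$. The map formed by $h_1/\eta$ and its first $n-1$ derivatives along the rescaled field therefore converges in $C^1$ to the identity of the ball. For small $\eta$ it is injective. Since $h_1$ is an affine function of $\int\sin\theta\,p$, assertion (3) follows. \qed

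\appendix
\section{On stationary solutions at weak coupling}\label{app}

We prove Proposition~\ref{prop:weak}. Put $\beta=2K/\sigma^2$, $U=2V/\sigma^2$ and $e(\theta)=(\cos\theta,\sin\theta)$. For $h\in\R^2$ consider the probability law on $\{0\le\theta<2\pi,\ \theta<\theta'<\theta+2\pi\}$ with density proportional to
\[
\exp\big(U(\theta')-U(\theta)+h\cdot(e(\theta)-e(\theta'))\big).
\]
Its first marginal is the stationary density in the potential $U-h\cdot e$. Let $Z(h)$ be the expectation of $e(\theta)$. Stationary densities of \eqref{eq:FP} correspond bijectively to the solutions of $h=\beta Z(h)$. At least one exists, by Brouwer's theorem. Differentiating,
\[
DZ(h)=\operatorname{Cov}\big(e(\theta),\,e(\theta)-e(\theta')\big).
\]
In every unit direction, $e(\theta)$ and $e(\theta')$ have variance less than $1$. Hence $\|DZ\|<2$, and the fixed point is unique if $\beta\le1/2$, that is, if $K\le\sigma^2/4$.

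Now let $\beta>1/2$, and choose $\epsilon\in(0,1)$ with $\beta(1+\cos\epsilon)>1$. Let $U$ be piecewise affine with $U(0)=0$, $U(\pi-\epsilon)=3b$ and $U(\theta+\pi)=U(\theta)-b$. Since $U'$ is $\pi$-periodic, $Z(0)=0$. As $b\to\infty$, the law at $h=0$ concentrates with equal weights on $(0,\pi-\epsilon)$ and $(\pi,2\pi-\epsilon)$, modulo $2\pi$. So the eigenvalues of $DZ(0)$ tend to $0$ and $1+\cos\epsilon$, and $\det(1-\beta DZ(0))<0$ for large $b$. This inequality and the identity $Z(0)=0$ persist after a slight mollification of $U$. The map $h\mapsto h-\beta Z(h)$ has degree $1$ on a large disc and index $-1$ at the origin, so it has another zero. \qed

\end{document}
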